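\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

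\begin{document}

\title{Low Mach number limit on thin domains:\\ three-dimensional data and the critical thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the compressible Navier--Stokes system in the layer $\R^2\times(0,\delta)$, as the Mach number and $\delta$ vanish and the viscosity $\mu$ converges, possibly to zero. We prove that they are asymptotic in the energy norm, uniformly in time, to a planar incompressible flow plus linear waves. The limit may be any Leray solution of the Navier--Stokes equations or any Yudovich solution of the Euler equations. If $\delta=o(\mu)$, the data may be ill-prepared and fully three-dimensional. For data with bounded vertical shear, the condition $\delta=O(\mu)$ is necessary and sufficient for uniform-in-time convergence of the mean flow. For $\delta=\mu^a$ with $2/3<a<3/4$, even convergence in $L^2_{loc}$ of space-time can fail.
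\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper asks when a slightly compressible fluid in a thin layer moves like a planar incompressible one.

On $\Omega_\delta=\R^2\times(0,\delta)$, $0<\delta\le1$, the density and velocity of a barotropic fluid with Mach number $\ep$ and viscosity $\mu>0$ obey
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{cont}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\ep^{-2}\nabla p(\vr)=\mu\Div\mathbb S(\nabla\vu).\label{mom}
\end{gather}
Here $\mathbb S(\nabla\vu)=\nabla\vu+\nabla\vu^T-\frac23(\Div\vu)\mathbb I$ and $p(\vr)=\vr^\gamma/\gamma$ with $\gamma>1$. Any other constant in the pressure law can be absorbed into $\ep$. We impose
\begin{equation}\label{bc}
u_3=0,\quad[\mathbb S(\nabla\vu)\vc n]_{\tan}=0\ \text{ on }\partial\Omega_\delta,\qquad(\vr,\vu)\to(1,0)\ \text{ as }|x|\to\infty.
\end{equation}
All limits are taken along a sequence of parameters with
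\[
\ep\to0,\qquad\delta\to0,\qquad\mu\to\mu_*\in[0,\infty).
\]
Write $x_h=(x_1,x_2)$ and $\vu_h=(u_1,u_2)$. A bar denotes the mean over the vertical variable, and $\vc H$ is the Helmholtz projection in $\R^2$. The expected limit system is
\begin{equation}\label{target}
\partial_t\vv+\vc H(\vv\cdot\nabla_h\vv)=\mu_*\Delta_h\vv,\qquad\Div_h\vv=0,\qquad\vv(0)=\vv_0 .
\end{equation}

The incompressible limit of weak solutions goes back to Lions and Masmoudi \cite{LM,M}, the use of dispersion to Ukai \cite{U} and Desjardins and Grenier \cite{DG}, and the study of thin incompressible layers to Raugel and Sell \cite{RS}. The closest work is that of Caggio, Donatelli, Ne\v casov\'a and Sun \cite{CDNS}. For $\gamma>3/2$ they prove convergence of vertical means in $L^2(0,T;L^2_{loc})$ in two cases. In the first, $\mu$ is fixed. In the second, $\mu\to0$, $\vv_0\in W^{3,2}$, and the data are asymptotically planar. Caggio, Ducomet, Ne\v casov\'a and Tang \cite{CDNT} treat measure-valued solutions of the compressible Euler system, again with a regular limit. Yudovich solutions were reached from smooth planar compressible flows by Dutrifoy and Hmidi \cite{DH}.

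We remove both the smoothness of the limit and the planarity of the data. Viscosity destroys vertical shear on the time scale
\[
\tau=\delta^2/\mu,
\]
so one might guess that $\tau\to0$ is the right condition for three-dimensional data. This is false. The decisive quantity is $\delta/\mu$, the Reynolds number based on the thickness. When it is large, the shear can pass energy to the mean flow before it is destroyed.

Our convergence proof uses a relative energy with an acoustic correction, as in \cite{M,FJN,CDNS}. The new difficulty is an initial layer made of shear and of vertical sound, which may be oscillatory or overdamped, with no relation between $\ep$ and the other parameters. For rough limits we use the Osgood argument of Yudovich \cite{Y}, see also \cite{Ch,K,DIS}, and we mollify the limit velocity, as Rosenzweig \cite{R} did in a mean-field problem. The counterexamples rest on the lift-up effect of Ellingsen and Palm \cite{EP}.

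We use the notation
\[
\av f=\frac1\delta\int_{\Omega_\delta}f\,dx,\quad\|f\|_q=\av{|f|^q}^{1/q},\quad\|f\|=\|f\|_2,\quad\|f\|_X=\|f\|+\|f\|_\infty .
\]
For $f=f(x_h,z)$ on $\Omega_1$ we put $f^\delta(x)=f(x_h,x_3/\delta)$. A function is \emph{planar} if it does not depend on the vertical variable; a planar vector field must also have zero third component. We identify planar objects with objects on $\R^2$. The space $W^{1,2}_{\vc n}$ consists of the fields in $W^{1,2}(\Omega_\delta)$ tangent to the boundary. On it, since the boundary is flat,
\[
\fa(\vu,\vw):=\av{\mathbb S(\nabla\vu):\nabla\vw}=\av{\nabla\vu:\nabla\vw+\tfrac13\Div\vu\,\Div\vw}.
\]

\subsection{Weak solutions to the compressible system}

Put
\[
E(\vr)=\frac{\vr^\gamma-1-\gamma(\vr-1)}{\gamma(\gamma-1)},\qquad
\zeta=\frac{\operatorname{sgn}(\vr-1)\sqrt{2E(\vr)}}{\ep},\qquad Z=(\zeta,\sqrt\vr\,\vu).
\]
Then $\frac12\|Z\|^2$ is the energy per unit thickness.

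\begin{defn}\label{def}
A pair $\vr\ge0$, $\vu\in L^2(0,T;W^{1,2}_{\vc n})$ is a \emph{weak solution} of (\ref{cont})--(\ref{bc}), with given data of finite energy, if for a.e.\ $t\in(0,T)$
\begin{gather}
\big[\av{(\vr-1)\varphi}\big]_0^t=\int_0^t\av{(\vr-1)\partial_t\varphi+\vr\vu\cdot\nabla\varphi},\label{wc}\\
\big[\av{\vr\vu\cdot\Phi}\big]_0^t=\int_0^t\Big(\Big\langle\vr\vu\cdot\partial_t\Phi+\vr\vu\otimes\vu:\nabla\Phi+\frac{p(\vr)-p(1)}{\ep^2}\Div\Phi\Big\rangle-\mu\fa(\vu,\Phi)\Big),\label{wm}\\
\big[\tfrac12\|Z\|^2\big]_0^t+\mu\int_0^t\fa(\vu,\vu)\le0.\label{ei}
\end{gather}
Here $\varphi,\Phi\in C_c^\infty([0,T]\times\overline{\Omega_\delta})$, the field $\Phi$ is tangent to the boundary, and values at time $0$ are computed from the data. The solution is \emph{renormalized} if also
\begin{equation}\label{ren}
\big[\av{B(\vr)\varphi}\big]_0^t=\int_0^t\av{B(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)-(\vr B'(\vr)-B(\vr))\varphi\Div\vu}
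\end{equation}
for every $B\in C^1[0,\infty)$ that is constant for large arguments.
\end{defn}

For $\gamma>3/2$ the existence theory provides renormalized solutions \cite{L2,FNP,NS}. Our proofs use only the properties listed in the definition.

\subsection{Main results}

A solenoidal $\vv_0\in L^2(\R^2)$ is in the \emph{Yudovich class} if there is a nondecreasing function $\Theta\ge1$ with
\begin{equation}\label{yud}
\|\curl\vv_0\|_q\le\Theta(q)\quad(2\le q<\infty),\qquad\int_2^\infty\frac{dq}{q\Theta(q)}=\infty .
\end{equation}
This allows every vorticity in $L^2\cap L^\infty$, and some unbounded ones. We recall the classical facts on the target system, see \cite{L1,Y,K}.

\begin{thm}\label{classical}
Let $\vv_0\in L^2(\R^2)$ be solenoidal. If $\mu_*>0$, then (\ref{target}) has a unique solution in $C([0,T];L^2)\cap L^2(0,T;W^{1,2})$. If $\mu_*\ge0$ and (\ref{yud}) holds, it has a unique solution in $C([0,T];L^2)$ with $\|\curl\vv(t)\|_q\le\Theta(q)$ for $2\le q<\infty$, and this solution satisfies $\|\nabla\vv(t)\|_q\le Cq\Theta(q)$.
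\end{thm}

We say that the data \emph{converge to the profile} $Z_0=(\sigma_0,\vu_0)\in L^2(\Omega_1;\R^4)$ if
\begin{equation}\label{data}
\|Z_\ep(0)-Z_0^\delta\|\to0 .
\end{equation}
The profile is a \emph{bounded shear} if $\sigma_0$ is planar, $u_{0,3}=0$, and
\[
M^2:=\esssup_{x_h}\int_0^1|\vu_{0,h}-\overline{\vu_{0,h}}|^2\,dz<\infty .
\]
Let $\mathcal L_\ep(t)$ be the contraction semigroup on $L^2(\Omega_\delta;\R^4)$ of the linearized system
\begin{equation}\label{lin}
\ep\partial_ts+\Div\vW=0,\qquad\partial_t\vW+\ep^{-1}\nabla s=\mu\mathcal A\vW,\qquad\mathcal A=\Delta+\tfrac13\nabla\Div,
\end{equation}
with slip boundary conditions. Our main result is the following.

\begin{thm}\label{main}
Let $\gamma>1$, $T>0$, and let $(\vr_\ep,\vu_\ep)$ be weak solutions whose data converge to $Z_0$. Put $\vv_0=\vc H(\overline{\vu_{0,h}})$ and $Y_0=Z_0-(0,\vv_0)$. Assume either that $\vv_0$ is in the Yudovich class, or that $\mu_*>0$ and $\gamma\ge3/2$. Assume also one of the following:
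\begin{itemize}
\item[\rm(a)] $Z_0$ is planar;
\item[\rm(b)] $\delta/\mu\to0$ and the solutions are renormalized;
\item[\rm(c)] $\delta/\mu$ is bounded and $Z_0$ is a bounded shear.
\end{itemize}
Then, with $\vv$ the solution of (\ref{target}),
\begin{equation}\label{full}
\esssup_{0<t<T}\big\|Z_\ep(t)-(0,\vv(t))-\mathcal L_\ep(t)Y_0^\delta\big\|\to0 .
\end{equation}
In particular,
\begin{equation}\label{mean}
\esssup_{0<t<T}\big\|\vc H(\overline{\sqrt{\vr_\ep}\,\vu_{\ep,h}})-\vv\big\|_{L^2(\R^2)}\to0,
\end{equation}
and for all $t_0>0$ and $R>0$,
\begin{equation}\label{loc}
\esssup_{t_0<t<T}\big\|1_{\{|x_h|<R\}}\big(Z_\ep-(0,\vv)\big)\big\|\to0 .
\end{equation}
\end{thm}

The restriction on $\delta/\mu$ in (c) cannot be weakened along any sequence of parameters.

\begin{thm}\label{sharp}
Suppose $\delta/\mu\to\infty$. There are a smooth, compactly supported bounded shear with $\vv_0=0$, and smooth solenoidal data of density one converging to it, such that all corresponding weak solutions satisfy
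\[
\liminf\ \esssup_{0<t<T}\big\|\vc H(\overline{\sqrt{\vr_\ep}\,\vu_{\ep,h}})\big\|_{L^2(\R^2)}>0\qquad\text{for every }T>0 .
\]
\end{thm}

Thus, for $\gamma>3/2$, \emph{the limit (\ref{mean}) holds for all data converging to a bounded shear with $\vv_0$ in the Yudovich class if and only if $\delta=O(\mu)$.} The failure in Theorem \ref{sharp} is detected in an initial layer. For thicker domains it can persist, although $\tau\to0$.

\begin{thm}\label{persist}
Let $2/3<a<3/4$, $\delta=\mu^a$ and $\mu\to0$. There are a profile and data with the properties listed in Theorem \ref{sharp}, and numbers $\ep_0(\mu)>0$, such that for $\ep\le\ep_0(\mu)$ all corresponding weak solutions satisfy
\[
\liminf\int_0^T\!\!\int_{|x_h|<2}\big|\overline{\sqrt{\vr_\ep}\,\vu_{\ep,h}}\big|^2\,dx_h\,dt>0\qquad\text{for every }T>0 .
\]
\end{thm}

\begin{rem}
Suppose $(\vr_\ep(0)-1)/\ep$ is uniformly bounded, as is used in \cite[Section 6.1]{CDNS}. Then the hypotheses of \cite[Theorem 1.6]{CDNS} give (\ref{data}) with a planar profile, and (\ref{loc}) with the energy bound gives its conclusion. So case (a) extends that theorem from $\vv_0\in W^{3,2}$ to the Yudovich class and from $\gamma>3/2$ to $\gamma>1$, still with no relation between $\ep$, $\delta$ and $\mu$. Cases (b) and (c) remove the planarity of the data.
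\end{rem}

\begin{rem}
For $\mu_*>0$ the condition $\delta/\mu\to0$ is automatic. Theorem \ref{main} then gives convergence in relative energy from ill-prepared data to every planar Leray solution. In particular it gives the limit to strong solutions asked for in \cite[Section 7]{CDNS}. It does not contain \cite[Theorem 1.4]{CDNS}, where both the hypothesis on the data and the conclusion are weaker.
\end{rem}

The proof of Theorem \ref{main} uses two regularization parameters $\eta,\lambda\in(0,1]$. In Sections 2--5, constants $C$ are independent of $\ep,\delta,\mu,\eta,\lambda$. Constants $c$, and the symbols $O(\cdot)$ and $o(1)$, may depend on $\eta$ and $\lambda$, but are uniform in $t\in[0,T]$. We drop the subscript $\ep$.

\section{Uniform bounds}\label{ub}

For data of bounded energy, (\ref{ei}) gives
\begin{equation}\label{en}
\esssup_t\|Z\|^2+\mu\int_0^T\|\nabla\vu\|^2\le C .
\end{equation}
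Let $1_{res}$ be the indicator of $\{|\vr-1|>1/2\}$. Fix $B$ as in (\ref{ren}) with $B(\vr)=\vr-1$ for $|\vr-1|\le1/2$, and put
\[
\sigma=\frac{\vr-1}\ep,\qquad\beta=\frac{B(\vr)}\ep,\qquad g=\frac{1-\vr B'(\vr)+B(\vr)}\ep .
\]
Note that $|g|\le C\ep^{-1}1_{res}$. For $|\vr-1|\le1/2$, the function $E(\vr)=\frac12(\vr-1)^2+O(|\vr-1|^3)$ is comparable to $(\vr-1)^2$. Otherwise $1+\vr^\gamma\le CE(\vr)$. Since $\av{E(\vr)}\le C\ep^2$, we obtain, initially and for a.e.\ $t$,
\begin{gather}
\av{1_{res}(1+\vr^\gamma)}\le C\ep^2,\qquad\|\beta\|+\|g\|\le C,\label{b1}\\
\|\sqrt\vr-1\|+\|\sigma-\zeta\|_1+\|\sigma-\beta\|_1+\|1_{\{\vr\ge1/2\}}(\vr-1)\vu\|_1\le C\ep .\label{b2}
\end{gather}
The last bound uses $(\vr-1)^2/\vr\le CE(\vr)$ for $\vr\ge1/2$. It follows that
\begin{equation}\label{b3}
|\av{\sigma F}|\le C\|F\|_X,\qquad\|\sqrt\vr\,F\|\le\|F\|+C\ep\|F\|_\infty .
\end{equation}
Rescaling to $\Omega_1$ shows that $\|\vw\|_6\le C(\|\vw\|+\|\nabla\vw\|)$. By H\"older's inequality on $\{\vr<1/2\}$ we have $\|\vw\|^2\le2\av{\vr|\vw|^2}+C\ep^{4/3}\|\vw\|_6^2$. Hence, for small $\ep$ and all $\vw\in W^{1,2}$,
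\begin{equation}\label{b4}
\|\vw\|^2\le4\av{\vr|\vw|^2}+C\ep^{4/3}\|\nabla\vw\|^2 .
\end{equation}
Together with (\ref{b1}) and (\ref{b2}) this gives
\begin{equation}\label{b5}
\|\vu\|+\|\sigma\vu\|_1\le C(1+\|\nabla\vu\|).
\end{equation}
In the initial layer we need to gain a factor $\delta$ here, in spite of possible vacuum.

\begin{lem}\label{column}
If $\overline{\vc F_h}=0$, then $|\av{\sigma\vu\cdot\vc F}|\le C(1+\delta\|\nabla\vu\|)\|\vc F\|_\infty$.
\end{lem}

\begin{proof}
Let $\iota$ be the indicator of $\{\vr<1/2\}$, so that $\|\iota\|\le C\ep$. Put $\vu^*=(\overline{\vu_h},0)$. Poincar\'e's inequality gives $\|\vu-\vu^*\|\le\delta\|\nabla\vu\|$. Write
\[
(\vr-1)\vu=(1-\iota)(\vr-1)\vu+\iota\vr\vu-\iota(\vu-\vu^*)-\iota\vu^* .
\]
The first three terms have $L^1$ norm at most $C\ep(1+\delta\|\nabla\vu\|)$. Since $\overline{\iota\vc F_h}=-\overline{(1-\iota)\vc F_h}$, we have $|\overline{\iota\vc F_h}|\le\sqrt{\bar\iota(1-\bar\iota)}\,\|\vc F\|_\infty$. Therefore
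\[
|\av{\iota\vu^*\cdot\vc F}|\le\|\iota\|\,\|(1-\iota)\vu^*\|\,\|\vc F\|_\infty .
\]
Finally, $\|(1-\iota)\vu^*\|\le\sqrt2\,\|\sqrt\vr\,\vu\|+\delta\|\nabla\vu\|$.
\end{proof}

\section{Energy and decay estimates for the linear waves}

Extend $s$ and $\vW_h$ evenly, and $W_3$ oddly, to $2\delta$-periodic functions of $x_3$. The Fourier variable is then $k=(\xi,\pi n/\delta)$ with $\xi\in\R^2$, $n\in\mathbb Z$. In (\ref{lin}), the part of $\widehat\vW$ orthogonal to $k$ is multiplied by $e^{-\mu|k|^2t}$. The pair $y=(\hat s,ik\cdot\widehat\vW/|k|)$ solves
\begin{equation}\label{ode}
y_1'=-\omega y_2,\qquad y_2'=\omega y_1-\nu y_2,\qquad\omega=|k|/\ep,\quad\nu=\tfrac43\mu|k|^2 .
\end{equation}

\begin{lem}\label{odelem}
Let $\tau_k=1/\nu+\nu/\omega^2$ and $|y(0)|\le1$. Then $|y(t)|\le Ce^{-t/(C\tau_k)}$, and on $(0,\infty)$
\[
\|y_2\|_{L^1}\le C\sqrt{\tau_k/\nu},\qquad\|y_2'\|_{L^1}+\nu^{-1/2}\|y_2'\|_{L^2}\le C(1+\omega/\nu).
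\]
\end{lem}

\begin{proof}
We may take $y$ real. We have $(|y|^2)'=-2\nu y_2^2$. Put $\alpha=\omega\nu/(\omega^2+\nu^2)\le1/2$, so that $\alpha\omega=1/\tau_k\le\nu$. By Young's inequality,
\[
(|y|^2-\alpha y_1y_2)'=-(2\nu-\alpha\omega)y_2^2-\alpha\omega y_1^2+\alpha\nu y_1y_2\le-\nu y_2^2-\frac{y_1^2}{2\tau_k}.
\]
This gives the decay. Next, $\int_{j\tau_k}^{(j+1)\tau_k}y_2^2\le|y(j\tau_k)|^2/\nu$. Cauchy--Schwarz and summation over $j$ bound $\|y_2\|_{L^1}$. Since $y'$ also solves (\ref{ode}), we have $2\nu\|y_2'\|_{L^2}^2\le|y'(0)|^2\le(\omega+\nu)^2$.

If $\nu\le2\omega$, then $|y_2'|\le3\omega|y|$ and $\tau_k\le5/\nu$, so $\|y_2'\|_{L^1}\le C\omega/\nu$. If $\nu>2\omega$, then $y_2'$ is a combination of two real exponentials and changes sign at most once, so $\|y_2'\|_{L^1}\le4$.
\end{proof}

Put $\tau_*=\tau+\ep^2\mu$. In cases (b) and (c), $\tau_*\to0$.

\begin{lem}\label{waves}
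Assume (a), (b) or (c), and let $\eta>0$. There are smooth solutions $(s^p,\vW^p)$ and $(s^n,\vW^n)$ of (\ref{lin}), the first planar and the second with $\overline{\vW^n_h}=0$, whose sum $(s,\vW)$ satisfies
\begin{equation}\label{w0}
\|(s,\vW)(t)-\mathcal L_\ep(t)Y_0^\delta\|\le\eta+o(1).
\end{equation}
The planar part is bounded in every $W^{j,2}(\R^2)$, and
\begin{gather}
\|(s^p,\vW^p)(t)\|_{W^{1,\infty}}\le c\ep+c(1+t/\ep)^{-1/2},\label{w1}\\
\|\nabla_h^j(\delta\partial_3)^l(s^n,\vW^n)(t)\|_X\le ce^{-t/(c\tau_*)}\qquad(j+l\le1),\label{w2}\\
\ep\|\partial_t\vW^n\|_{L^1(0,T;L^\infty)}+\ep\sqrt\tau\,\|\partial_t\vW^n\|_{L^2(0,T;L^\infty)}\to0,\label{w3}\\
\int_0^T\big(\|\Div\vW^n\|_\infty+\|W^n_3\partial_3\vW^n\|_X\big)\to0,\qquad\limsup\int_0^T\|\nabla\vW\|_\infty\le K,\label{w4}
\end{gather}
with $K$ independent of $\eta$. In case (a), $(s^n,\vW^n)=0$. In case (c), $s^n=0$.
\end{lem}

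\begin{proof}
Since $\mathcal L_\ep$ is a contraction, it suffices to arrange (\ref{w0}) at $t=0$.

\emph{The planar part} of $Y_0$ is $(\overline{\sigma_0},\overline{\vu_{0,h}}-\vv_0)$, whose velocity is a gradient. Approximate it by a pair of the same kind with Fourier transform in $C_c^\infty(\R^2\setminus\{0\})$. On its support, $\nu$ is bounded and $\omega\asymp1/\ep$. The matrix of (\ref{ode}) is $-\frac\nu2\mathbb I+N$, where $N^2=-\tilde\omega^2\mathbb I$ and $\tilde\omega=(\omega^2-\nu^2/4)^{1/2}=\omega+O(\ep)$. So $e^{tN}=\cos\tilde\omega t+\tilde\omega^{-1}N\sin\tilde\omega t$ differs by $O(\ep)$ from the rotation through $\omega t$. Up to $O(\ep)$ in every $W^{j,2}$, the solution is therefore a sum of terms
\[
e^{\frac23\mu t\Delta_h}e^{\pm it|D|/\ep}f,\qquad\hat f\in C_c^\infty(\R^2\setminus\{0\}).
\]
The dispersive bound $\|e^{it|D|}f\|_\infty\le c(1+|t|)^{-1/2}$ gives (\ref{w1}). This settles case (a).

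\emph{Case (b).} Approximate the rest of $Y_0$ by keeping finitely many $n\ne0$ and a bounded set of $\xi$. Its Fourier transform is then in $L^1\cap L^2$, so bounds for single modes give bounds in $X$. On these modes
\[
|k|\asymp1/\delta,\qquad\nu\asymp1/\tau,\qquad\tau_k\asymp\tau_*,\qquad\ep\omega/\nu\asymp\delta/\mu .
\]
Lemma \ref{odelem} and the explicit factor $e^{-\mu|k|^2t}$ give (\ref{w2}), and bound the left side of (\ref{w3}) by $c(\ep+\delta/\mu)$. They also give
\[
\int_0^T\|\nabla\vW^n\|_\infty\le c\sqrt{\tau_*/\mu}\le c(\ep+\delta/\mu).
\]
So (\ref{w4}) holds with $K=0$.

\emph{Case (c).} Write $\vu_{0,h}-\overline{\vu_{0,h}}=\sum_{j\ge1}\vc c_j(x_h)\cos j\pi z$, so that $\sum|\vc c_j|^2\le2M^2$. Truncate the sum, and convolve the $\vc c_j$ with a nonnegative approximate identity whose Fourier transform has compact support. The pointwise bound is preserved. Put $s^n=0$ and
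\[
\vW^n=\sum_je^{-j^2\pi^2t/\tau}e^{\mu t\Delta_h}\Big(\vc c_j\cos\frac{j\pi x_3}\delta,\ -\frac\delta{j\pi}\Div_h\vc c_j\,\sin\frac{j\pi x_3}\delta\Big).
\]
This field is solenoidal and solves (\ref{lin}), and $\|W_3^n\|_X\le c\delta e^{-t/\tau}$. Now (\ref{w0}), (\ref{w2}), (\ref{w3}) and the first part of (\ref{w4}) are immediate. The only derivative that contributes to $K$ is $\partial_3\vW_h^n$. By Cauchy--Schwarz,
\[
\int_0^T\|\partial_3\vW_h^n\|_\infty\le CM\frac\tau\delta\int_0^\infty\Big(\sum_{j\ge1}j^2e^{-2j^2\pi^2r}\Big)^{1/2}dr\le CM\frac\delta\mu,
\]
because the integrand is $O(r^{-3/4})$ near zero and decays exponentially.
\end{proof}

\section{The relative energy inequality}

By the bounds of Section \ref{ub} and a cut-off argument, the identities in Definition \ref{def} hold for test functions that are Lipschitz in time with values in every $W^{j,2}(\Omega_\delta)$. Let $\vU$ be such a field, tangent to the boundary, and put $\vw=\vu-\vU$. Subtract (\ref{wm}) with $\Phi=\vU$ from (\ref{ei}), and add (\ref{wc}) with $\varphi=|\vU|^2/2$. Since $p(\vr)-p(1)=\vr-1+(\gamma-1)E(\vr)$, we obtain
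\begin{multline}\label{rei}
\Big[\tfrac12\av{\vr|\vw|^2}+\tfrac12\|\zeta\|^2\Big]_0^t\le-\int_0^t\Big(\mu\fa(\vu,\vw)+\av{\vr\vw\cdot(\partial_t\vU+\vu\cdot\nabla\vU)}\\
+\Big\langle\Big(\frac\sigma\ep+\frac{\gamma-1}2\zeta^2\Big)\Div\vU\Big\rangle\Big).
\end{multline}
This is the inequality of \cite{FJN} with reference density one. We compare densities through the functional
\[
\cE=\tfrac12\av{\vr|\vw|^2}+\tfrac12\|\zeta-s\|^2 .
\]

\section{The incompressible limit}

\subsection{Test functions}

Let $J_\lambda$ be a standard mollifier on $\R^2$ at scale $\lambda$, and put $\vV=J_\lambda\vv$. Then
\begin{equation}\label{V}
\partial_t\vV+\vV\cdot\nabla\vV+\nabla P=\mu_*\Delta\vV+\vc f,\qquad\vc f=\vc H\big(\vV\cdot\nabla\vV-J_\lambda(\vv\cdot\nabla\vv)\big),
\end{equation}
where $P=(-\Delta_h)^{-1}\Div_h\Div_h(\vV\otimes\vV)$. Both $\vV$ and $P$ are Lipschitz in time with values in every $W^{j,2}$. Take $(s,\vW)$ from Lemma \ref{waves} and set $\vU=\vV+\vW$. Then $\|\vU\|_X+\|s\|_X+\cE\le c$.

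By (\ref{b2}), $\av{\zeta s}=\av{\sigma s^p}+\av{\beta s^n}+O(\ep)$. We use (\ref{wc}) for the first term and (\ref{ren}) for the second, which is present only in case (b). With (\ref{lin}) and $\Div\vV=0$ this gives
\begin{align*}
\big[\av{\sigma s^p}\big]_0^t&=\frac1\ep\int_0^t\av{\vr\vu\cdot\nabla s^p-\sigma\Div\vW^p},\\
\big[\av{\beta s^n}\big]_0^t&=\frac1\ep\int_0^t\av{\vu\cdot\nabla s^n-\beta\Div\vW^n}+\int_0^t\av{\beta\vu\cdot\nabla s^n+gs^n\Div\vu},\\
\big[\tfrac12\|s\|^2\big]_0^t&=\frac1\ep\int_0^t\av{\vU\cdot\nabla s}.
\end{align*}
Combining these identities with (\ref{rei}), we find
\begin{multline*}
[\cE]_0^t\le O(\ep)+\int_0^t\Big(-\mu\fa(\vu,\vw)-\av{\vr\vw\cdot(\partial_t\vU+\vu\cdot\nabla\vU)}\\
-\ep^{-1}\av{\vr\vw\cdot\nabla s^p+\vw\cdot\nabla s^n}+\cR_4+\cR_5\Big),
\end{multline*}
with $\cR_4,\cR_5$ as below. Now insert (\ref{lin}) and (\ref{V}), and use $\av{\vw\cdot\mathcal A\vU}=-\fa(\vU,\vw)$. The result is
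\begin{equation}\label{rel}
[\cE]_0^t+\mu\int_0^t\|\nabla\vw\|^2\le O(\ep)-\int_0^t\av{\vr\vw\otimes\vw:\nabla\vU+\vr\vw\cdot\vc f}+\sum_{j=1}^5\int_0^t\cR_j,
\end{equation}
where
\begin{align*}
\cR_1&=-\av{\vr\vw\cdot(\vU\cdot\nabla\vW+\vW\cdot\nabla\vV)},\\
\cR_2&=(\mu-\mu_*)\av{\vr\vw\cdot\Delta\vV}-\ep\av{\sigma\vw\cdot\big(\mu\mathcal A(\vV+\vW^p)+\partial_t\vW^n\big)},\\
\cR_3&=\av{\vr\vw\cdot\nabla P},\\
\cR_4&=-\av{\tfrac{\gamma-1}2\zeta^2\Div\vW+\sigma\vU\cdot\nabla s^p+\ep^{-1}(\sigma-\beta)\Div\vW^n},\\
\cR_5&=-\av{\beta\vu\cdot\nabla s^n+gs^n\Div\vu}.
\end{align*}
We show that $\int_0^t\cR_j=o(1)$ for each $j$.

\subsection{The convective term}

Since $\vV$ and $\vW^p$ are planar, $U_3=W_3^n$. By (\ref{b3}),
\[
|\cR_1|\le c\big(\|\vW^p\|_{W^{1,\infty}}+\|\vW^n\|_X+\|\nabla_h\vW^n\|_X+\|W_3^n\partial_3\vW^n\|_X\big).
\]
The time integral tends to zero by (\ref{w1}), (\ref{w2}) and (\ref{w4}).

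\subsection{The dissipative term}

The first term of $\cR_2$ is at most $c|\mu-\mu_*|$. In the second, split $\vw=\vu-\vU$. Use (\ref{b3}) for $\vU$, and use (\ref{b5}) and Lemma \ref{column} for $\vu$. This bounds it by
\[
c\ep\mu(1+\|\nabla\vu\|)+c\ep(1+\delta\|\nabla\vu\|)\|\partial_t\vW^n\|_\infty .
\]
By (\ref{en}), the norm of $\delta\|\nabla\vu\|$ in $L^2(0,T)$ is at most $C\sqrt\tau$. So the time integral tends to zero by (\ref{en}) and (\ref{w3}).

\subsection{Terms depending on the pressure}

Write $\vr\vw=(\vr\vu-\vW)-\vV-\ep\sigma\vU$. By (\ref{wc}), (\ref{lin}) and (\ref{b3}),
\[
\int_0^t\cR_3=\ep\big[\av{(\sigma-s)P}\big]_0^t-\ep\int_0^t\av{(\sigma-s)\partial_tP+\sigma\vU\cdot\nabla P}=O(\ep).
\]
By (\ref{b2}) and (\ref{b3}),
\[
|\cR_4|\le c\|(s^p,\vW^p)\|_{W^{1,\infty}}+c\|\Div\vW^n\|_\infty,
\]
whose integral tends to zero by (\ref{w1}) and (\ref{w4}).

The term $\cR_5$ occurs only in case (b). The factor $1/\delta$ in $\partial_3s^n$ is compensated by $\|u_3\|\le\delta\|\nabla\vu\|$. So (\ref{b1}), (\ref{b5}) and (\ref{w2}) give
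\[
\int_0^T|\cR_5|\le c\int_0^T(1+\|\nabla\vu\|)e^{-t/(c\tau_*)}\,dt\le c\big(\tau_*+\sqrt{\tau_*/\mu}\big)\to0 .
\]

\subsection{Proof of Theorem \ref{main}}

Let $D_\ep(t)$ be the square of the norm in (\ref{full}), and put
\[
G(t)=\limsup\ \esssup_{(0,t)}D_\ep,\qquad m_\lambda=\sup_t\|\vV-\vv\| .
\]
The function $G$ is bounded and nondecreasing, and it does not depend on $\eta$ or $\lambda$. By (\ref{b2}) and (\ref{w0}),
\begin{equation}\label{compare}
\big|\sqrt{2\cE}-\sqrt{D_\ep}\big|\le\eta+m_\lambda+o(1).
\end{equation}
This also holds at $t=0$, where $D_\ep\to0$. Hence (\ref{rel}) becomes
\begin{multline}\label{key}
\cE(t)+\mu\int_0^t\|\nabla\vw\|^2\le C(\eta^2+m_\lambda^2)+o(1)+2\int_0^t\|\nabla\vW\|_\infty\cE\\
+\int_0^t\Big(\av{\vr|\vw|^2|\nabla\vV|}+|\av{\vr\vw\cdot\vc f}|\Big).
\end{multline}

\emph{Yudovich data.} Let $q=2+\log(1/\lambda)$ and $L(\lambda)=q\Theta(q)$. Theorem \ref{classical} gives
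\[
m_\lambda\le C\lambda,\qquad\|\nabla\vV\|_\infty\le C\lambda^{-2/q}\|\nabla\vv\|_q\le CL(\lambda).
\]
If $j_\lambda$ is the kernel of $J_\lambda$, the argument of $\vc H$ in (\ref{V}) equals
\[
(\vV-\vv)\cdot\nabla\vV+\int j_\lambda(y)\big(\vv(x)-\vv(x-y)\big)\cdot\nabla\vv(x-y)\,dy .
\]
Hence $\|\vc f\|\le C\lambda\|\nabla\vv\|_4^2\le C\lambda$, and (\ref{b3}) gives $|\av{\vr\vw\cdot\vc f}|\le\cE+C\lambda^2+o(1)$.

Apply Gronwall's lemma in (\ref{key}) to the term containing $\nabla\vW$ only. This costs a factor $e^{2K+o(1)}$. Pass to the limit in the parameters using (\ref{compare}) and Fatou's lemma, and then let $\eta\to0$. We obtain
\begin{equation}\label{osg}
G(t)\le CL(\lambda)\Big(\lambda^2+\int_0^tG\Big)\qquad\text{for all }t\in(0,T],\ \lambda\in(0,1].
\end{equation}
Put $y(t)=\int_0^tG$. Where $0<y(t)\le1$, the choice $\lambda^2=y(t)$ gives $y'\le CyL(\sqrt y)$ a.e. By (\ref{yud}),
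\[
\int_0^1\frac{dy}{yL(\sqrt y)}=2\int_2^\infty\frac{dq}{q\Theta(q)}=\infty .
\]
So $y\equiv0$ by Osgood's lemma. The same divergence implies $\liminf_{\lambda\to0}\lambda^2L(\lambda)=0$, and (\ref{osg}) gives $G(T)=0$.

\emph{The case $\mu_*>0$, $\gamma\ge3/2$.} Now $\int_0^T(\|\vw\|^2+\|\nabla\vw\|^2)\le c$, by (\ref{en}), (\ref{b4}) and the energy identity for (\ref{lin}). Also $\|1_{res}\vr\|_{3/2}\le C\ep^{4/3}$ and $\|\vw-\overline\vw\|\le\delta\|\nabla\vw\|$. Therefore
\[
\av{\vr|\vw|^2|\nabla\vV|}\le\tfrac32\|\overline\vw\|_4^2\|\nabla\vV\|+c(\delta^2+\ep^{4/3})(\|\vw\|^2+\|\nabla\vw\|^2).
\]
By Ladyzhenskaya's inequality in $\R^2$ and (\ref{b4}), the first term on the right is at most
\[
\big(\tfrac\mu4+c\ep^{4/3}\big)\|\nabla\vw\|^2+C\|\nabla\vv\|^2\cE .
\]
Next, $\vc f=\vc H\Div_h\mathbb T_\lambda$ with $\mathbb T_\lambda=\vV\otimes\vV-J_\lambda(\vv\otimes\vv)$. By (\ref{b3}) and (\ref{b5}),
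\[
|\av{\vr\vw\cdot\vc f}|\le\tfrac\mu4\|\nabla\vw\|^2+C\|\mathbb T_\lambda\|^2+c\ep(1+\|\nabla\vu\|).
\]
Gronwall's lemma in (\ref{key}) now gives
\[
G(T)\le C\Big(\eta^2+m_\lambda^2+\int_0^T\|\mathbb T_\lambda\|^2\Big).
\]
The right side tends to zero with $\eta$ and $\lambda$, because $\vv\in C([0,T];L^2)\cap L^4((0,T)\times\R^2)$.

This proves (\ref{full}) in both cases. The vertical mean of the horizontal velocity of $\mathcal L_\ep(t)Y_0^\delta$ is a gradient, which gives (\ref{mean}). Finally, (\ref{loc}) follows from (\ref{full}) and (\ref{w0})--(\ref{w2}), since $\eta$ is arbitrary. \qed

\section{Failure of the limit above the critical thickness}

Both examples are built from incompressible flows. Let $\vU$ be smooth, solenoidal and tangent to the boundary, with $\|\vU(0)\|\le C$, and suppose that
\[
\partial_t\vU+\vU\cdot\nabla\vU+\nabla P=\vc f .
\]
Consider any weak solution with data $(1,\vU(0))$, and take $s=0$ in $\cE$. Use (\ref{rei}) and treat the pressure as in $\cR_3$. This gives
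\begin{multline}\label{stab}
\cE(t)\le\int_0^t\Big(2\|\nabla\vU\|_\infty\cE-\mu\fa(\vu,\vw)-\av{\vr\vw\cdot\vc f}\Big)\\
+C\ep\Big(\|P(t)\|_X+\int_0^t\|\partial_tP+\vU\cdot\nabla P\|_X\Big).
\end{multline}
In this section $\eta$ denotes the size of a small perturbation of the shear.

\subsection{Proof of Theorem \ref{sharp}}

On $\{(y,z)\in\R\times[0,1]\}$ let $\psi=\sin y\,\sin\pi z$ and $\vb=(\partial_z\psi,-\partial_y\psi)$. This is a steady Euler flow with pressure $P_0=-\frac12|\vb|^2-\frac12(1+\pi^2)\psi^2$. Let $\vartheta(r,y,z)$ solve
\[
\partial_r\vartheta+\vb\cdot\nabla_{y,z}\vartheta=0,\qquad\vartheta|_{r=0}=\cos\pi z .
\]
It is smooth, $2\pi$-periodic in $y$, and has zero mean over a period cell. At $r=0$ we have $\overline\vartheta=0$ and $\partial_r\overline\vartheta=-\frac\pi2\cos y$. Hence there are $r_0,c_0>0$ such that
\begin{equation}\label{lift}
A(r):=\frac1{2\pi}\int_0^{2\pi}\overline\vartheta(r,y)\cos y\,dy\le-c_0\qquad(r_0\le r\le2r_0).
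\end{equation}
The field
\[
\Xi=\Big(\int_0^y\overline\vartheta\,dy'\Big)\vc e_1+\Big(\int_0^z(\vartheta-\overline\vartheta)\,dz'\Big)\vc e_3
\]
is periodic in $y$, is tangent to the walls, and satisfies $\partial_y\Xi_1+\partial_z\Xi_3=\vartheta$.

Choose $\chi,\chi_1\in C_c^\infty(\R^2)$ with $\chi\not\equiv0$ and $\chi_1=1$ on $\operatorname{supp}\chi$. Put
\[
h=\ep+\delta+\mu/\delta\to0,\qquad\eta=|\log h|^{-1/2}.
\]
Substitute $(r,y,z)=(\eta t,x_1,x_3)/\delta$ in the functions above, and define $P=\eta^2\chi_1^2P_0$ and
\[
\vU=\delta\eta\big(\partial_3(\chi_1\psi)\vc e_1-\partial_1(\chi_1\psi)\vc e_3\big)+\delta\big(\Div(\chi\Xi)\vc e_2-\partial_2(\chi\Xi)\big).
\]
This field is exactly solenoidal and tangent to the boundary. Regarding $\vb$ as a vector in the $(x_1,x_3)$-plane, we have
\[
\vU=\eta\chi_1\vb+\chi\vartheta\,\vc e_2+\delta\vU^1 .
\]
Here $\vU^1$ is a smooth function of $(x_h,r,y,z)$, compactly supported in $x_h$, whose derivatives are bounded uniformly for $r\le2r_0$. So the data $(1,\vU(0))$ converge to the bounded shear $(0,\chi\cos(\pi z)\vc e_2)$, for which $\vv_0=0$.

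Let $t\le t_*:=2r_0\delta/\eta$, and note that $t_*\to0$ because $h\ge\delta$. The terms of order $1/\delta$ in $\vc f$ cancel, by the equations for $\vb$ and $\vartheta$. Hence $\|\vc f\|_X\le C$ and $\|\nabla\vU\|_X+\|\nabla P\|_X\le C/\delta$. Moreover,
\[
-\mu\fa(\vu,\vw)\le\tfrac\mu4\fa(\vU,\vU)\le C\mu/\delta^2 .
\]
Now (\ref{stab}) and Gronwall's lemma give $\cE\le C\eta^{-1}he^{C/\eta}\to0$. By (\ref{b2}), $\|\sqrt\vr\,\vu-\vU\|\to0$ uniformly for a.e.\ $t\le t_*$.

The planar field
\[
\Phi=(-\partial_2,\partial_1)\big(\delta\chi\sin(x_1/\delta)\big)=\chi\cos(x_1/\delta)\vc e_2+O(\delta)
\]
is solenoidal and bounded in $L^2$. Averaging the periodic oscillation in $x_1$, we get
\[
\int_{\R^2}\vc H(\overline{\sqrt\vr\,\vu_h})\cdot\Phi=\int_{\R^2}\overline{\vU_h}\cdot\Phi+o(1)=A(\eta t/\delta)\int_{\R^2}\chi^2+o(1).
\]
By (\ref{lift}) this stays away from zero for a.e.\ $t\in(t_*/2,t_*)$. \qed

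\subsection{Proof of Theorem \ref{persist}}

We now produce mean streaks of width $\ell=\sqrt\mu$, which viscosity removes only in a time of order one. We make them circular, so that symmetry allows us to follow the flow for that long.

Let $\kappa\in(0,1)$ be a constant to be fixed at the end, and put
\[
\eta=\kappa\ell/\tau=\kappa\mu^{3/2-2a}\to0 .
\]
Constants $C$ do not depend on $\kappa$ or $\mu$. Since $2/3<a<3/4$, for $\mu$ small depending on $\kappa$ we have
\begin{equation}\label{scales}
\delta\le\ell\le\tau\le\eta^2\le\kappa\eta .
\end{equation}
Use cylindrical coordinates $(r,\theta,x_3)$. Fix $0\le\chi\in C_c^\infty(1,2)$ with $\chi\not\equiv0$. Let $f(r)=\chi(r)\sin(r/\ell)$ and
\begin{align*}
S^0&=e^{-\pi^2t/\tau}\chi(r)\cos\frac{\pi x_3}\delta,\\
\vb^0&=\eta e^{-\pi^2t/\tau}\Big(f\cos\frac{\pi x_3}\delta\,\vc e_r-\frac{\delta(rf)'}{\pi r}\sin\frac{\pi x_3}\delta\,\vc e_3\Big).
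\end{align*}
The field $\vb^0$ is solenoidal, and
\begin{equation}\label{seed}
\|(\ell\nabla_h)^j(\delta\partial_3)^l\vb^0\|_X\le C\eta e^{-\pi^2t/\tau}\qquad(j+l\le2).
\end{equation}

Let $\vU$ be the maximal smooth solution of the incompressible Navier--Stokes equations in $\Omega_\delta$, with viscosity $\mu$, slip conditions, and $\vU(0)=\vb^0(0)+S^0(0)\vc e_\theta$. By reflection it is a solution that is periodic in $x_3$. The data converge to the bounded shear $(0,\chi\cos(\pi z)\vc e_\theta)$, for which $\vv_0=0$.

By uniqueness $\vU$ is axisymmetric. Write $\vU=\vb+S\vc e_\theta$ with $\vb=b_r\vc e_r+b_3\vc e_3$. Then
\begin{gather}
\partial_t\vb+\vb\cdot\nabla\vb+\nabla P=\mu\Delta\vb+r^{-1}S^2\vc e_r,\label{pol}\\
\partial_tS+\vb\cdot\nabla S+r^{-1}b_rS=\mu(\Delta-r^{-2})S.\label{swirl}
\end{gather}
Incompressibility gives $\overline{b_r}=0$, so $\vb$ has no Fourier mode with $n=0$. Let $I$ be the part of $[0,1]$ on which $\vU$ exists, and put $\|F\|_I^2=\int_I\|F\|^2dt$.

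\medskip
\emph{Step 1: $\|b_r/r\|_\infty\le1$ and $\|S/r\|_X\le C$ on $I$.} We use the variables $\alpha=S/r$ and $\Lambda=(\partial_3b_r-\partial_rb_3)/r$ of \cite{HL}. With $\Delta_5=\Delta+\frac2r\partial_r$ they satisfy
\begin{gather*}
(\partial_t+\vb\cdot\nabla-\mu\Delta_5)\alpha=-2(b_r/r)\alpha,\\
(\partial_t+\vb\cdot\nabla-\mu\Delta_5)\Lambda=\partial_3(\alpha^2),\qquad\Delta_5(b_r/r)=\partial_3\Lambda,
\end{gather*}
and $\Lambda=0$ on the walls. Fix an even $q>5$ so large that $\delta^{-2/q}\eta\to0$. We claim that
\begin{equation}\label{ell}
\|b_r/r\|_\infty\le C\delta^{1-2/q}\|\Lambda\|_q .
\end{equation}
By scaling we may take $\delta=1$. The operator $\Delta_5$ is the Laplacian on $\R^4\times(\R/2\mathbb Z)$, acting on functions radial in $\R^4$. There $\partial_3\Delta_5^{-1}$ has a kernel bounded by $C|X|^{-4}e^{-|X|}$, which is locally in $L^{q/(q-1)}$. A sphere of radius $r$ in $\R^4$ meets a unit ball in area at most $C\min(r^3,1)\le Cr$. So the $L^q$ norm of $\Lambda$ on any five-dimensional unit ball is at most $C\|\Lambda\|_q$. This proves (\ref{ell}).

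In $L^q$ estimates the term $\frac2r\partial_r$ contributes a term on the axis with the favourable sign. Thus, as long as $\|b_r/r\|_\infty\le1$, we have $\|\alpha\|_X\le C$. Multiply the equation for $\Lambda$ by $\Lambda^{q-1}$ and integrate the source by parts. Young's inequality, and Poincar\'e's inequality for $\Lambda^{q/2}$, give
\[
\frac d{dt}\|\Lambda\|_q^2+\frac1{C\tau}\|\Lambda\|_q^2\le\frac C\mu .
\]
Hence $\delta\|\Lambda\|_q\le C(\eta+\tau)\le C\eta$. By (\ref{ell}), $\|b_r/r\|_\infty\le C\delta^{-2/q}\eta\le1/2$ for small $\mu$. A continuity argument completes the step.

\medskip
\emph{Step 2: bounds on $\vb$.} The energy identity for $\vU$ gives $\|S-\overline S\|_I^2\le C\tau$. When (\ref{pol}) is tested with a field having no mode $n=0$, its last term may be replaced by
\[
\vc F=r^{-1}(S^2-\overline S^{\,2})\vc e_r=(S-\overline S)(\alpha+\overline\alpha)\vc e_r,\qquad\|\vc F\|_I^2\le C\tau .
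\]
Testing with $\vb$ and using $\|\vb\|\le\delta\|\nabla\vb\|$, we get
\begin{equation}\label{bb}
\mu\|\nabla\vb\|_I^2\le C(\eta^2+\tau^2)\le C\eta^2,\qquad\|\vb\|_I\le C\eta\sqrt\tau .
\end{equation}
Next we combine energy and enstrophy, in the manner of Arnold \cite{A}. Put $\mathcal B=-\Delta-\pi^2/\delta^2$ and $N=\av{\vb\cdot\mathcal B\vb}$. Then $N\ge\|\nabla_h\vb\|^2$, with equality at $t=0$, so $N(0)\le C\eta^2/\mu$. Testing (\ref{pol}) with $\mathcal B\vb$ gives
\[
\tfrac12N'+\mu\|\mathcal B\vb\|^2+\frac{\pi^2}\tau N=\av{\vc F\cdot\mathcal B\vb}+\av{(b_r/r)|\curl\vb|^2}.
\]
The right side is at most $\mu\|\mathcal B\vb\|^2+\|\vc F\|^2/\mu+\|\nabla\vb\|^2$. By (\ref{bb}) and (\ref{scales}),
\[
\sup_IN+\frac1\tau\int_IN\le C\frac{\eta^2+\tau}\mu\le C\frac{\kappa^2}{\tau^2}.
\]
Since $\partial_3b_3=-\Div_h\vb_h$, it follows that
\begin{equation}\label{vert}
\ell^{-1}\|\vb\|_I+\delta^{-1}\|b_3\|_I\le C\kappa/\sqrt\tau .
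\end{equation}
We have also shown that $\vb\in L^\infty(I;W^{1,2})$, while (\ref{swirl}) and Step 1 give $S\in L^\infty(I;L^6)$. So $\vU\in L^\infty(I;L^6)$, and Serrin's continuation criterion gives $I=[0,1]$.

\medskip
\emph{Step 3: comparison with $\vb^0$ and $S^0$.} The difference $\vb-\vb^0$ vanishes initially. It solves the Stokes system with drift $\vb$ and, in the sense of Step 2, with force
\[
\vc G=\vc F+\mu\Delta_h\vb^0-\vb\cdot\nabla\vb^0 .
\]
By (\ref{scales}), (\ref{seed}) and (\ref{vert}), $\|\vc G\|_I\le C\kappa\eta/\sqrt\tau$. The energy identity and Poincar\'e's inequality give
\begin{equation}\label{c1}
\|\vb-\vb^0\|_I\le\tau\|\vc G\|_I\le C\kappa\eta\sqrt\tau .
\end{equation}
Similarly, $S-S^0$ vanishes initially and solves (\ref{swirl}) with the source
\[
\mu(\Delta_h-r^{-2})S^0-\vb\cdot\nabla S^0-r^{-1}b_rS^0 .
\]
By (\ref{vert}), the norm of this source in $L^1(I;L^2)$ is at most $C\kappa$. The energy estimate and Step 1 give $\mu\|\nabla(S-S^0)\|_I^2\le C\kappa^2$. Therefore
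\begin{equation}\label{c2}
\|S-\overline S-S^0\|_I\le C\kappa\sqrt\tau .
\end{equation}

\medskip
\emph{Step 4: the mean flow.} Let $\phi(r)=\chi(r)\cos(r/\ell)$, and test (\ref{swirl}) with $r\phi$. Since $\mu|\phi''|\le C$, $\overline{b_r}=0$ and $\overline S(0)=0$,
\[
\av{r\phi S(t)}=\int_0^t\av{r\phi'b_r(S-\overline S)}+O(t).
\]
By (\ref{c1}) and (\ref{c2}), replacing $b_r$ by $b_r^0$ and $S-\overline S$ by $S^0$ costs at most $C\kappa\eta\tau/\ell=C\kappa^2$. The remaining integral is explicit:
\[
\int_0^t\av{r\phi'b_r^0S^0}=-\frac\kappa{8\pi^2}\big(1-e^{-2\pi^2t/\tau}\big)\Big(\int_{\R^2}r\chi^3\,dx_h+o(1)\Big).
\]
Hence $|\av{r\phi S(t)}|\ge\kappa/C-C\kappa^2-Ct$ for $\tau\le t\le1$. Fixing $\kappa$ small, we obtain $c_1,T_1>0$, independent of $\mu$, with
\begin{equation}\label{streak}
\|\overline{\vU_h}(t)\|_{L^2(\{|x_h|<2\})}\ge c_1\qquad(\tau\le t\le T_1).
\end{equation}

\medskip
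\emph{Step 5: the compressible flow.} Fix $\mu$ and apply (\ref{stab}) with $\vc f=\mu\Delta\vU$. By (\ref{b3}) and (\ref{b5}),
\[
-\mu\fa(\vu,\vw)-\av{\vr\vw\cdot\vc f}=-\mu\fa(\vw,\vw)-\ep\mu\av{\sigma\vw\cdot\Delta\vU}\le C_\mu\ep(1+\|\nabla\vu\|).
\]
Gronwall's lemma and (\ref{b2}) give $\|\sqrt\vr\,\vu-\vU\|^2\le C_\mu\ep$ for a.e.\ $t\le1$. Choose $\ep_0(\mu)$ so small that $C_\mu\ep_0(\mu)\le\mu$. The theorem now follows from (\ref{streak}), since $\tau\to0$. \qed

\section{Conclusion}

For $\delta=o(\mu)$, three-dimensional ill-prepared data lead to the planar flow determined by their vertical mean. The convergence holds in the energy norm, for Leray solutions and throughout the Yudovich class. For bounded shears, $\delta=O(\mu)$ is the exact condition for uniform-in-time convergence of the mean flow.

Two questions are not settled here. The first is the case $\delta\asymp\mu$ for profiles that are not bounded shears. The second is the exact threshold for the weaker convergence in $L^2(0,T;L^2_{loc})$. For bounded shears, the condition $\delta\le\mu^a$ guarantees that convergence when $a\ge1$, and does not guarantee it when $a<3/4$. The range $3/4\le a<1$ remains open.

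\end{document}
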